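\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of Localization for Block Factors]{A Short Proof of
Localization for Schr\"odinger Operators Defined by Block Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
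Damanik, Gorodetski, and Kleptsyn proved that a one-dimensional Schr\"odinger
operator whose potential is a bounded, non-constant block factor of an i.i.d.\
sequence is spectrally localized, and dynamically localized away from finitely
many energies. We give a short proof of both statements in full generality, and
obtain the dynamical bound in expectation as well. No result on products of
random matrices is assumed, and no Wegner estimate is needed. The proof rests
on comparing three resampled copies of a single block of the potential.
\end{abstract}

\maketitle

\section{Introduction}

Disorder tends to trap a quantum particle on the line. The standard setting for
this effect is the discrete Schr\"odinger operator
\begin{equation}\label{e.H}
[H\psi](n)=\psi(n+1)+\psi(n-1)+v_n\psi(n)
\end{equation}
on $\ell^2(\Z)$ with a random potential $\{v_n\}$. One speaks of spectral
localization when $H$ almost surely has a basis of exponentially decaying
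eigenfunctions, and of dynamical localization when the matrix elements of
$e^{-itH}$ decay exponentially away from the diagonal, uniformly in time.

For i.i.d.\ potentials with a regular distribution, localization goes back to
\cite{KuS}. Singular distributions were first handled by multi-scale analysis
\cite{CKM,SVW}. Shorter, single-scale proofs came later
\cite{BDF,JZ,GK1,GZ,MS}; they start from positivity of the Lyapunov exponent
and from large deviation estimates for the transfer matrices.

Independence can be weakened. Block factors over a finite alphabet fall within
the scope of \cite{ADZ1,ADZ2}, and the projective dynamics associated with
Markov potentials is studied in \cite{Sh}. Arbitrary bounded block factors were
treated by Damanik, Gorodetski, and Kleptsyn, whose main result is the
following.

\begin{theorem}[{\cite[Theorem 1.1]{DGK}}]\label{t.main}
Let $\xi_n$, $n\in\Z$, be independent real random variables with common law
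$\nu$. Let $k\in\N$, and let $g:\R^k\to\R$ be a bounded Borel function that is
not $\nu^k$-almost everywhere constant. Put
\[
v_n=g(\xi_n,\dots,\xi_{n+k-1}).
\]
Then, with probability one, the spectrum of the operator \eqref{e.H} is pure
point and all its eigenfunctions decay exponentially.
\end{theorem}

For the dynamical statement some energies have to be removed, as the example in
\cite[Section 6]{DGK} shows. The bound \eqref{e.as} below is
\cite[Theorem 1.2]{DGK}. We deduce it from the stronger bound \eqref{e.mean}.

\begin{theorem}\label{t.dyn}
In the setting of Theorem~\ref{t.main}, there is a finite set $\mE\subset\R$
with the following property. For every compact $J\subset\R\setminus\mE$ there
are $\beta,C>0$ such that
\begin{equation}\label{e.mean}
\E\sup_{t\in\R}|\langle\delta_n,e^{-itH}\chi_J(H)\delta_m\rangle|
\le Ce^{-2\beta|n-m|},\qquad m,n\in\Z.
\end{equation}
Consequently, for every $\eps>0$ there is an almost surely finite random
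constant $C_\eps$ such that
\begin{equation}\label{e.as}
\sup_{t\in\R}|\langle\delta_n,e^{-itH}\chi_J(H)\delta_m\rangle|
\le C_\eps e^{\eps|m|}e^{-\beta|n-m|},\qquad m,n\in\Z.
\end{equation}
\end{theorem}

The proof in \cite{DGK} freezes some of the $\xi_n$, constructs a compact
family containing the resulting conditional laws, and then invokes the
parametric non-stationary Furstenberg theorem of Gorodetski and Kleptsyn
\cite{GK3}. Our purpose is to prove both theorems directly. Beyond basic
probability and linear algebra, we quote only the mean ergodic theorem and
Shnol's theorem.

The argument has two steps. The first shows that, at a fixed energy, a fixed
vector is very likely to grow exponentially. A matrix $B\in\SL(2,\R)$ expands a
vector by a factor of order $\|B\|$ unless the vector is close to one
particular line, and it never contracts by more than $\|B\|$. If a block of the
potential steers the vector away from that line with probability $2/3$, then
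the expected logarithmic gain is at least $\frac13\log\|B\|$, up to a constant.
So it is enough to know that the expected logarithms of the norms are
\emph{unbounded}. Both the probability $2/3$ and the unboundedness come from
one polynomial in the energy, built from three copies of a block. The second
step uses the fact that two independent unions of few intervals rarely meet if
each of them rarely contains a given point. We apply this first to directions
and then to energies, and localization follows.

\begin{remark}
Several ingredients are borrowed, although all of them are proved below.
\begin{enumerate}[a)]
\item Freezing the surroundings of a block, and telling three potentials apart
at large energy, are ideas from \cite{DGK}. Our Lemma~\ref{l.three} is
\cite[Lemma 4.2]{DGK}, with a condensed proof. Commutators were used to locate
exceptional energies in \cite{BDF2}.

\item Lemma~\ref{l.meet} and its application to energies are due to Macera and
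Sodin \cite[Section 2.3]{MS}, whose work is the closest to our second step.
Their fixed-energy input comes from a large deviation theorem and a Wegner-type
estimate. Applying the lemma to directions as well lets us do with the
one-sided bound of Theorem~\ref{t.growth}.

\item The use of the action of $\SL(2,\R)$ on $L^2(\R^2)$ goes back to
Furstenberg \cite{F}; see also \cite{SVW}. Deducing exponential bounds from a
drift that is positive uniformly in the direction is a known scheme.
Lemma~\ref{l.drift} is close to the horofunction estimates in \cite{MSi,Su}.

\item The Cauchy--Schwarz argument in Section~\ref{ss.dyn} is standard; compare
\cite{GeK}.
\end{enumerate}
\end{remark}

\section{Growth of Transfer Matrices at a Fixed Energy}\label{s.growth}

Fix $V$ with $|g|\le V$. For $E\in\R$, set
\[
\Pi_n=\begin{pmatrix}E-v_n&-1\\1&0\end{pmatrix},\qquad
T_{[a,b]}=\Pi_b\cdots\Pi_a,\qquad T_\ell=T_{[1,\ell]}.
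\]
The dependence on $E$ is usually left out of the notation. If $\psi$ solves the
difference equation $H\psi=E\psi$ and $\Psi(n)=(\psi(n+1),\psi(n))^\top$, then
$\Psi(b)=T_{[a,b]}\Psi(a-1)$.

By the singular value decomposition, for each $B\in\SL(2,\R)$ there is a unit
vector $w$ such that
\begin{equation}\label{e.svd}
|By|\ge\|B\|\,|\langle w,y\rangle|\quad\text{and}\quad
|By|\ge\|B\|^{-1}|y|\qquad\text{for all }y\in\R^2.
\end{equation}

Conditioning on some of the $\xi_n$ always means fixing their values and
integrating over the others. Our conditional estimates hold for all the fixed
values. The following one is all that we need to know about the transfer
matrices.

\begin{theorem}\label{t.growth}
There is a finite set $\mE_+\subset\R$ such that for every compact
$J\subset\R\setminus\mE_+$ there are $c,C>0$ with
\begin{equation}\label{e.growth}
\Prob\bigl(|T_\ell u|\le e^{c\ell}\bigm|\xi_1,\dots,\xi_{k-1}\bigr)
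\le Ce^{-c\ell}
\end{equation}
for all $E\in J$, all unit vectors $u\in\R^2$, and all $\ell\ge1$.
\end{theorem}

\section{The Reduction to Three Copies of a Block}\label{s.reduction}

Given $L\ge k$, group the variables and the matrices into blocks of length $L$:
\[
\eta_j=(\xi_{(j-1)L+1},\dots,\xi_{jL}),\qquad
M_j=T_{[(j-1)L+1,\,jL]},\qquad S_n=M_n\cdots M_1.
\]
The $\eta_j$ are i.i.d., and $M_j=M(\eta_j,\eta_{j+1})$ for a Borel function
$M$ that does not depend on $j$.

Let $\zeta_1,\zeta_2,\zeta_3$ be independent copies of $\eta_3$, independent of
all the $\eta_j$. Substituting them for $\eta_3$ in $M_3M_2$ gives three
matrices
\[
A_i=M(\zeta_i,\eta_4)\,M(\eta_2,\zeta_i),\qquad i=1,2,3,
\]
which are i.i.d.\ once $\eta_2$ and $\eta_4$ are fixed. Put
\[
X=A_1^{-1}A_2,\qquad Y=A_1^{-1}A_3,\qquad D(E)=\det(XY-YX).
\]
The exceptional energies are defined by the next statement, which is proved in
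Section~\ref{s.prop}.

\begin{prop}\label{p.main}
If $L$ is large enough, then the set
\[
\mE_+=\bigl\{E\in\R:\ \Prob(D(E)=0)\ge\tfrac1{27}\bigr\}
\]
is finite.
\end{prop}

Fix such an $L$. In the next three lemmas, $E\notin\mE_+$ is fixed.

\begin{lemma}\label{l.third}
There is $\gamma\in(0,1)$ such that
\[
\Prob\bigl(|\langle w,M_3M_2u\rangle|<\gamma|u||w|\bigr)\le\tfrac13
\]
whenever the non-zero vectors $u,w\in\R^2$ are Borel functions of
$(\eta_2,\eta_4)$.
\end{lemma}

\begin{proof}
Let $\Delta=\min_{|u|=|w|=1}\max_i|\langle w,A_iu\rangle|$. If $\Delta=0$, then
for some unit vector $u$ the three vectors $A_iu$ are parallel. This $u$ is a
common eigenvector of $X$ and $Y$, so $D(E)=0$. Hence
$\Prob(\Delta=0)<\frac1{27}$, and we can choose $\gamma\in(0,1)$ with
$\Prob(\Delta<\gamma)\le\frac1{27}$.

Let $q$ be the probability of the event in the statement, conditioned on
$(\eta_2,\eta_4)$. Then $q^3$ is the conditional probability that
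$|\langle w,A_iu\rangle|<\gamma|u||w|$ for all three $i$. By Jensen's
inequality, $(\E q)^3\le\E q^3\le\Prob(\Delta<\gamma)\le\frac1{27}$.
\end{proof}

Recall the mean ergodic theorem \cite{RN}: if $P$ is a linear contraction of a
Hilbert space, then $\frac1N\sum_{n=1}^NP^n$ converges strongly to the
orthogonal projection onto the fixed vectors of $P$.

\begin{lemma}\label{l.unbounded}
We have $\sup_n\E\log\|S_n\|=\infty$.
\end{lemma}

\begin{proof}
On $L^2(\R^L\times\R^2,\nu^L\times\mathrm{Leb})$, define
\[
(Ph)(\eta_1,u)=\int h(\eta_2,M_1u)\,d\nu^L(\eta_2).
\]
Since $\det M_1=1$, the function $(\eta_1,\eta_2,u)\mapsto h(\eta_2,M_1u)$ has
the same $L^2$ norm as $h$. Its orthogonal projection onto the functions not
depending on $\eta_2$ is $Ph$. Thus $P$ is a contraction, and $Ph=h$ forces
$h(\eta_2,M_1u)=h(\eta_1,u)$ almost everywhere.

Suppose that $Ph=h\ne0$, and write $h_\eta=h(\eta,\cdot)\in L^2(\R^2)$. Almost
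surely $h_{\eta_2}\circ M_1=h_{\eta_1}$. In particular
$\|h_{\eta_1}\|=\|h_{\eta_2}\|$, so by independence this norm is almost surely
a non-zero constant. Using the identity twice gives
$h_{\eta_4}\circ A_i=h_{\eta_2}$ for $i=1,2,3$. Hence, almost surely, $X$ and
$Y$ belong to the stabilizer in $\SL(2,\R)$ of the non-zero function
$h_{\eta_2}$.

The stabilizer of a non-zero $f\in L^2(\R^2)$ is bounded, because
$\langle f\circ B,f\rangle\to0$ as $\|B\|\to\infty$. Indeed, by density it
suffices to check this for bounded $f$ supported in a disc $|u|\le R$, and by
\eqref{e.svd} the set $\{|u|\le R,\ |Bu|\le R\}$ has area at most
$4R^2/\|B\|$. A bounded subgroup of $\SL(2,\R)$ is conjugate to a subgroup of
$\SO(2)$, so it is abelian. Thus $XY=YX$ almost surely, which contradicts
$E\notin\mE_+$.

So $P$ has no non-zero fixed vector, and the Ces\`aro means of
$\langle P^nh,h\rangle$ tend to zero for every $h$. Take for $h$ the indicator
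function of $\{|u|\le1\}$. Then
\[
\langle P^nh,h\rangle=\E\,\mathrm{Leb}\{|u|\le1,\ |S_nu|\le1\}
\ge\pi\,\E\|S_n\|^{-2}\ge\pi e^{-2\E\log\|S_n\|},
\]
so the sequence $\E\log\|S_n\|$ cannot be bounded.
\end{proof}

\begin{lemma}\label{l.drift}
There is $n$ such that $\E\bigl[\log|S_nu|\bigm|\eta_1\bigr]\ge2$ for all unit
vectors $u$.
\end{lemma}

\begin{proof}
Let $\Lambda\ge1$ be a deterministic bound for the norms $\|M_j\|$. For
$n\ge5$, write $S_n=BM_4M_3M_2M_1$ with $B=M_n\cdots M_5$. Fix $\eta_1$ and all
$\eta_j$ with $j\ge5$. This fixes $B$, and \eqref{e.svd} gives a unit vector
$w$ with
\[
|S_nu|\ge\|B\|\,\bigl|\langle M_4^\top w,\ M_3M_2\,M_1u\rangle\bigr|.
\]
The vectors $M_1u$ and $M_4^\top w$ are now functions of $\eta_2$ and $\eta_4$,
respectively, and have length at least $\Lambda^{-1}$. By Lemma~\ref{l.third},
with probability at least $\frac23$ we have
$|S_nu|\ge\gamma\Lambda^{-2}\|B\|$. In any case,
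$|S_nu|\ge\Lambda^{-4}\|B\|^{-1}$. As $\log\|B\|\ge0$, the average of
$\log|S_nu|$ over $\eta_2,\eta_3,\eta_4$ is at least
$(\frac23-\frac13)\log\|B\|+\log(\gamma\Lambda^{-4})$. Integrating over the
$\eta_j$ with $j\ge5$, we get
\[
\E\bigl[\log|S_nu|\bigm|\eta_1\bigr]
\ge\tfrac13\,\E\log\|S_{n-4}\|+\log(\gamma\Lambda^{-4}).
\]
It remains to apply Lemma~\ref{l.unbounded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.growth}]
Let $E_0\notin\mE_+$, and take $n$ from Lemma~\ref{l.drift} at this energy. The
quantity $Z=\log|S_nu|$ is continuous in $(E,u,v_1,\dots,v_{nL})$, and $u$ and
the $v_j$ range over compact sets. So there are a bounded neighborhood $U$ of
$E_0$ and a constant $\Gamma\ge1$ such that $|Z|\le\Gamma$ and
$\E[Z\mid\eta_1]\ge1$ for all $E\in U$ and all unit vectors $u$. Put
$s=1/(2\Gamma^2)$. Since $e^{-t}\le1-t+t^2$ for $|t|\le1$,
\[
\E\bigl[|S_nu|^{-s}\bigm|\eta_1\bigr]\le1-s+s^2\Gamma^2=1-\tfrac s2 .
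\]
The vector $S_{jn}u$ is determined by $\eta_1,\dots,\eta_{jn+1}$, and the next
$n$ factors involve only $\eta_{jn+1}$ and later blocks. Induction on $j$
therefore gives $\E[|S_{jn}u|^{-s}\mid\eta_1]\le(1-\frac s2)^j$.

Every $T_\ell$ is some $S_{jn}$ followed by fewer than $nL$ uniformly bounded
factors. Hence $\E[|T_\ell u|^{-s}\mid\eta_1]\le Ce^{-2c\ell}$ on $U$, for
suitable $c,C>0$. As $s\le1$, Markov's inequality and integration over
$\xi_k,\dots,\xi_L$ yield \eqref{e.growth} for $E\in U$. Finally, cover $J$ by
finitely many such neighborhoods, and take the smallest $c$ and the largest $C$.
\end{proof}

\section{The Proof of the Main Proposition}\label{s.prop}

We have to show that the polynomial $D$ is unlikely to vanish identically. For
this we look at large energies.

\begin{lemma}\label{l.three}
Let $v^1,v^2,v^3$ be potentials on $\{a,\dots,b\}$, bounded by $V$, with
transfer matrices $A_1,A_2,A_3$ across this interval. Suppose that, for some
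$m$, any two of them differ at a site smaller than $m$ and at a site larger
than $m+1$. Then, for all large $E$, there is no $u\in\C^2\setminus\{0\}$ for
which $A_1u,A_2u,A_3u$ are parallel.
\end{lemma}

\begin{proof}
Suppose that $E\ge V+2$ and that such a $u$ exists. Let $\psi^i$ be the
solution for $v^i$ with $\Psi^i(a-1)=u$. The three solutions have proportional
data at each end of the interval. Each of them satisfies
$|\psi^i(m+1)|\le|\psi^i(m)|$ or $|\psi^i(m)|\le|\psi^i(m+1)|$, so two of them,
say $\psi^1$ and $\psi^2$, satisfy the same inequality. Reflecting the interval
if necessary, we may assume that it is the first one.

For $i=1,2$, the ratios $r^i_j=\psi^i(j+1)/\psi^i(j)$ obey $|r^i_m|\le1$ and
\begin{equation}\label{e.ratio}
1/r^i_{j-1}=E-v^i_j-r^i_j .
\end{equation}
By downward induction they are well defined and satisfy
$|r^i_j|\le(E-V-1)^{-1}\le1$ for $a-1\le j<m$. Let $j<m$ be the first site
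where $v^1$ and $v^2$ differ. Then $r^1_{j-1}=r^2_{j-1}$, and \eqref{e.ratio}
gives
\[
0<|v^1_j-v^2_j|=|r^1_j-r^2_j|\le\frac2{E-V-1}.
\]
There are only finitely many pairs of potentials and sites, so this is
impossible for large $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.main}]
We first recall why $D(E)=0$ implies that $X$ and $Y$ have a common eigenvector
$u\in\C^2$, so that the $A_iu$ are parallel. This is clear if $K=XY-YX$
vanishes. Otherwise $\tr K=\det K=0$ shows that
$K=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ in some basis.
The identities $\tr(XK)=\tr(YK)=0$ then say that $X$ and $Y$ are upper
triangular in this basis.

The matrix $A_i$ is the transfer matrix across $\{L+1,\dots,3L\}$ of the
potential $v^i$ obtained by replacing $\eta_3$ with $\zeta_i$. Consider the
sites $2L+1+jk$, $0\le j<\lfloor L/k\rfloor$. The values of $v^i$ at these
sites depend on disjoint groups of coordinates of $\zeta_i$. So they are
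i.i.d., also across $i$, and their law is not a point mass. Take
$m=\lfloor5L/2\rfloor$. The number of these sites on either side of
$\{m,m+1\}$ tends to infinity with $L$. Thus, for large $L$, the hypothesis of
Lemma~\ref{l.three} holds with probability at least $1-\frac1{54}$. When it
holds, $D(E)\ne0$ for large $E$.

Consequently, every $E\in\mE_+$ satisfies
$\Prob(D(E)=0,\ D\not\equiv0)\ge\frac1{54}$. The entries of $A_i^{\pm1}$ are
polynomials in $E$ of degree at most $2L$, so $\deg D\le16L$. Summing over any
finite set $F\subset\mE_+$, we obtain $\#F/54\le16L$.
\end{proof}

\section{Proof of Localization}

The reflected potential $v_{1-n}$ is a block factor of the i.i.d.\ sequence
$\xi_{k-n}$, with the arguments of $g$ reversed. Let $\mE_-$ be the finite set
that Theorem~\ref{t.growth} provides for it, and put $\mE=\mE_+\cup\mE_-$. For
$R\in\N$, consider
\[
I=I_R=\{E\in\R:\ |E|\le R,\ \dist(E,\mE)\ge1/R\}.
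\]
This is a union of at most $d=\#\mE+1$ compact intervals, and every compact
subset of $\R\setminus\mE$ lies in some $I_R$. Fix $R$, and let $c,C$ be
constants for which \eqref{e.growth} holds on $I$ for both potentials.

\subsection{The Two-Box Estimate}

For $x\in\Z$ and $\ell\ge1$, the matrices $T^+=T_{[x+1,x+\ell]}$ and
$T^-=T_{[x-\ell+1,x]}^{-1}$ send $\Psi(x)$ to $\Psi(x+\ell)$ and
$\Psi(x-\ell)$. Define
\[
\Sigma_{x,\ell}=\Bigl\{E\in I:\
\min_{|u|=1}\bigl(|T^+u|^2+|T^-u|^2\bigr)\le e^{2c\ell}\Bigr\}.
\]
If $E\in I\setminus\Sigma_{x,\ell}$, then every solution of $H\psi=E\psi$
satisfies
\begin{equation}\label{e.regular}
|\Psi(x)|^2\le e^{-2c\ell}\bigl(|\Psi(x-\ell)|^2+|\Psi(x+\ell)|^2\bigr).
\end{equation}
For complex solutions, apply this to the real and imaginary parts.

\begin{prop}\label{p.twobox}
If $|x-y|\ge2\ell+k$, then
\[
\Prob(\Sigma_{x,\ell}\cap\Sigma_{y,\ell}\ne\emptyset)
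\le8C(4\ell+d)e^{-c\ell}.
\]
\end{prop}

The proof uses the following observation from \cite{MS} twice. In both
applications the sets are described by polynomial inequalities involving
finitely many $v_n$, so their endpoints and all the events considered are
measurable.

\begin{lemma}\label{l.meet}
Let $F_1,F_2\subset\R$ be independent random sets, each a union of at most $N$
compact intervals. If $\Prob(t\in F_i)\le p$ for all $t\in\R$ and $i=1,2$, then
$\Prob(F_1\cap F_2\ne\emptyset)\le2Np$.
\end{lemma}

\begin{proof}
If two compact intervals meet, one of them contains the left endpoint of the
other. Given $F_1$, the probability that $F_2$ contains one of the left
endpoints of $F_1$ is at most $Np$. The same is true with the roles exchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.twobox}]
We first show that
\begin{equation}\label{e.onebox}
\Prob(E\in\Sigma_{x,\ell})\le4Ce^{-c\ell}\qquad\text{for each }E\in I.
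\end{equation}
By stationarity, take $x=0$. Fix $\xi_1,\dots,\xi_{k-1}$, which makes $T^+$ and
$T^-$ independent. Let $u_\theta=(\cos\theta,\sin\theta)^\top$ and
\[
F^\pm=\{\theta\in[0,\pi]:\ |T^\pm u_\theta|\le e^{c\ell}\}.
\]
Since $|T^\pm u_\theta|^2$ has the form $a+b\cos(2\theta-\theta_0)$, each
$F^\pm$ is a union of at most two compact intervals. With
$\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ we have
$\Pi_n^{-1}=\sigma\Pi_n\sigma$, so $\sigma T^-\sigma$ is the matrix $T_\ell$ of
the reflected potential. The reflection $\xi_n\mapsto\xi_{k-n}$ permutes the
fixed variables. Hence \eqref{e.growth} bounds the conditional probability of
$\theta\in F^\pm$ by $Ce^{-c\ell}$, for both signs. If $E\in\Sigma_{0,\ell}$,
then $F^+$ meets $F^-$, and \eqref{e.onebox} follows from Lemma~\ref{l.meet}.

Next we let $E$ vary. The minimum in the definition of $\Sigma_{x,\ell}$ is the
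smaller eigenvalue of $Q(E)=(T^+)^\top T^++(T^-)^\top T^-$. The polynomial
$\det(Q(E)-e^{2c\ell}\,\mathrm{Id})$ has degree at most $4\ell$. If it vanishes
identically, then $\Sigma_{x,\ell}=I$. Otherwise, by continuity, the left
endpoint of any component of $\Sigma_{x,\ell}$ is a zero of this polynomial or
the left endpoint of a component of $I$. In both cases, $\Sigma_{x,\ell}$ is a
union of at most $4\ell+d$ compact intervals. It depends only on
$\xi_{x-\ell+1},\dots,\xi_{x+\ell+k-1}$, so it is independent of
$\Sigma_{y,\ell}$. Now apply Lemma~\ref{l.meet} again, using \eqref{e.onebox}.
\end{proof}

Below we take $\ell=\lfloor|x-y|/3\rfloor$. The proposition then applies
whenever $|x-y|\ge3k$.

\subsection{Proof of Spectral Localization}

We use Shnol's theorem in the following form; see \cite[Theorem 2.4.2]{DF} or
\cite[Theorem 7.1]{Kir}.

\begin{theorem}[Shnol]\label{t.shnol}
For any bounded real potential, every spectral measure of the operator
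\eqref{e.H} is carried by the set of $E\in\R$ for which $H\psi=E\psi$ has a
non-zero polynomially bounded solution.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Proposition~\ref{p.twobox} and the Borel--Cantelli lemma, almost surely
$\Sigma_{0,\ell}\cap\Sigma_{y,\ell}=\emptyset$ for all large $|y|$, where
$\ell=\lfloor|y|/3\rfloor$. Fix such a realization, and let $\psi\ne0$ be a
polynomially bounded solution with $E\in I$. Since $\Psi(0)\ne0$, inequality
\eqref{e.regular} fails at $x=0$ for all large $\ell$, and so
$E\in\Sigma_{0,\ell}$. Therefore $E\notin\Sigma_{y,\ell}$ for all large $|y|$.
Now \eqref{e.regular} at $y$ bounds $|\Psi(y)|$ by $e^{-c|y|/3}$ times a
polynomial in $|y|$.

Let $R$ run through $\N$. We conclude that, almost surely, every polynomially
bounded solution with $E\notin\mE$ decays exponentially. The set in
Theorem~\ref{t.shnol} thus consists of eigenvalues and of points of $\mE$. It
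is countable, so the spectrum is pure point.

It remains to note that a fixed $E\in\mE$ is almost surely not an eigenvalue.
Indeed, the non-negative numbers
$\E\langle\delta_n,\chi_{\{E\}}(H)\delta_n\rangle$ do not depend on $n$, and
their sum is $\E\dim\ker(H-E)\le2$. So they all vanish.
\end{proof}

\subsection{Proof of Dynamical Localization}\label{ss.dyn}

\begin{proof}[Proof of Theorem~\ref{t.dyn}]
Choose $R$ with $J\subset I$. By Theorem~\ref{t.main}, almost surely $H$ has an
orthonormal basis of eigenfunctions $\phi_j$, with eigenvalues $E_j$. Since
$\sum_j|\phi_j(z)|^2=1$ for every $z\in\Z$,
\begin{equation}\label{e.corr}
\rho(m,n):=\sup_{t\in\R}|\langle\delta_n,e^{-itH}\chi_J(H)\delta_m\rangle|
\le\sum_{j:\,E_j\in I}|\phi_j(m)\phi_j(n)|\le1 .
\end{equation}
Let $|n-m|\ge3k$ and $\ell=\lfloor|n-m|/3\rfloor$. Summing \eqref{e.regular}
over the eigenfunctions gives
\[
\sum_{j:\,E_j\in I\setminus\Sigma_{x,\ell}}|\phi_j(x)|^2\le4e^{-2c\ell},
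\qquad x\in\Z.
\]
By the Cauchy--Schwarz inequality, the terms of \eqref{e.corr} with
$E_j\notin\Sigma_{m,\ell}$ contribute at most $2e^{-c\ell}$, and so do those
with $E_j\notin\Sigma_{n,\ell}$. If the two sets are disjoint, there are no
other terms. Hence, by Proposition~\ref{p.twobox},
\[
\E\rho(m,n)\le4e^{-c\ell}+8C(4\ell+d)e^{-c\ell}.
\]
Together with $\rho\le1$, this proves \eqref{e.mean} with $\beta=c/8$ and a new
constant $C$. Finally, by \eqref{e.mean} the random variable
\[
C_\eps=\sum_{m,n\in\Z}e^{-\eps|m|}e^{\beta|n-m|}\rho(m,n)
\]
has finite expectation. It is therefore almost surely finite, and \eqref{e.as}
follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADZ1} A.~Avila, D.~Damanik, Z.~Zhang, Schr\"odinger operators with
potentials generated by hyperbolic transformations: I. Positivity of the
Lyapunov exponent, \emph{Invent. Math.} \textbf{231} (2023).

\bibitem{ADZ2} A.~Avila, D.~Damanik, Z.~Zhang, Schr\"odinger operators with
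potentials generated by hyperbolic transformations: II. Large deviations and
Anderson localization, arXiv:2402.00215.

\bibitem{BDF} V.~Bucaj, D.~Damanik, J.~Fillman, V.~Gerbuz, T.~VandenBoom,
F.~Wang, Z.~Zhang, Localization for the one-dimensional Anderson model via
positivity and large deviations for the Lyapunov exponent, \emph{Trans. Amer.
Math. Soc.} \textbf{372} (2019).

\bibitem{BDF2} V.~Bucaj, D.~Damanik, J.~Fillman, V.~Gerbuz, T.~VandenBoom,
F.~Wang, Z.~Zhang, Positive Lyapunov exponents and a large deviation theorem
for continuum Anderson models, briefly, arXiv:1902.04642.

\bibitem{CKM} R.~Carmona, A.~Klein, F.~Martinelli, Anderson localization for
Bernoulli and other singular potentials, \emph{Comm. Math. Phys.} \textbf{108}
(1987).

\bibitem{DF} D.~Damanik, J.~Fillman, \emph{One-Dimensional Ergodic
Schr\"odinger Operators, I. General Theory}, Amer. Math. Soc., 2022.

\bibitem{DGK} D.~Damanik, A.~Gorodetski, V.~Kleptsyn, Localization for random
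Schr\"odinger operators defined by block factors, arXiv:2504.08153.

\bibitem{F} H.~Furstenberg, Noncommuting random products, \emph{Trans. Amer.
Math. Soc.} \textbf{108} (1963).

\bibitem{GZ} L.~Ge, X.~Zhao, Exponential dynamical localization in expectation
for the one dimensional Anderson model, \emph{J. Spectr. Theory} \textbf{10}
(2020).

\bibitem{GeK} F.~Germinet, A.~Klein, Bootstrap multiscale analysis and
localization in random media, \emph{Comm. Math. Phys.} \textbf{222} (2001).

\bibitem{GK1} A.~Gorodetski, V.~Kleptsyn, Parametric Furstenberg theorem on
random products of $\SL(2,\R)$ matrices, \emph{Adv. Math.} \textbf{378} (2021).

\bibitem{GK3} A.~Gorodetski, V.~Kleptsyn, Non-stationary Anderson localization,
arXiv:2403.15970.

\bibitem{JZ} S.~Jitomirskaya, X.~Zhu, Large deviations of the Lyapunov exponent
and localization for the 1D Anderson model, \emph{Comm. Math. Phys.}
\textbf{370} (2019).

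\bibitem{Kir} W.~Kirsch, An invitation to random Schr\"odinger operators, in
\emph{Random Schr\"odinger Operators}, Panor. Synth\`eses \textbf{25}, Soc.
Math. France, 2008.

\bibitem{KuS} H.~Kunz, B.~Souillard, Sur le spectre des op\'erateurs aux
diff\'erences finies al\'eatoires, \emph{Comm. Math. Phys.} \textbf{78} (1980).

\bibitem{MS} D.~Macera, S.~Sodin, Anderson localisation for
quasi-one-dimensional random operators, \emph{Ann. Henri Poincar\'e}
\textbf{23} (2022); arXiv:2110.00097.

\bibitem{MSi} P.~Mathieu, A.~Sisto, Deviation inequalities for random walks,
\emph{Duke Math. J.} \textbf{169} (2020).

\bibitem{RN} F.~Riesz, B.~Sz.-Nagy, \emph{Functional Analysis}, Ungar, 1955.

\bibitem{Sh} M.~Shamis, Finite-step projective dynamics of Schr\"odinger
cocycles: non-degeneracy, regularity, and rigidity, arXiv:2610.35583.

\bibitem{SVW} C.~Shubin, R.~Vakilian, T.~Wolff, Some harmonic analysis
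questions suggested by Anderson--Bernoulli models, \emph{Geom. Funct. Anal.}
\textbf{8} (1998).

\bibitem{Su} M.~Sunderland, Linear progress with exponential decay in weakly
hyperbolic groups, arXiv:1710.05107.

\end{thebibliography}

\end{document}
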